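\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,theorem}
\theoremstyle{change}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theorembodyfont{\rmfamily}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{nothing}[theorem]{}
\newenvironment{proof}{\noindent{\bf Proof}\ }{\hfill$\square$\bigskip}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\SR}{\mathsf{R}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Inj}{\mathrm{Inj}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\BL}{\mathcal{B}\ell_k}

\title{On the Auslander--Reiten conjecture and functorial equivalence of blocks}
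\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We express the number of non-projective simple modules of a block as an alternating sum of ranks of explicit stable diagonal $p$-permutation functors over $\Z$. It follows that the Auslander--Reiten conjecture holds for stable functorial equivalences over every nonzero coefficient ring. Over a semilocal ring, blocks of positive defect are stably functorially equivalent if and only if they are functorially equivalent. The proofs use the recent proof of Alperin's weight conjecture. We also show that this conjecture is equivalent to the functorial Auslander--Reiten statement.
\end{abstract}

{\flushleft{\bf MSC2020:}} 20C20, 20J15, 19A22.
{\flushleft{\bf Keywords:}} blocks of group algebras, Auslander--Reiten conjecture, Alperin's weight conjecture, diagonal $p$-permutation functor, stable functorial equivalence.

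\section{Introduction}

Let $k$ be an algebraically closed field of characteristic $p>0$. A {\em group-block pair} $(G,b)$ consists of a finite group $G$ and a block idempotent $b$ of $kG$. Local methods in block theory tend to produce {\em stable} equivalences between such pairs, that is, equivalences which ignore projective modules. A basic question is how much is lost in this way.

The Auslander--Reiten conjecture (\cite{ARS}) predicts that stably equivalent algebras have the same number of non-projective simple modules. For blocks, Brou\'e showed that a stable equivalence of Morita type over a complete discrete valuation ring of characteristic $0$ preserves the difference between the numbers of ordinary and of modular irreducible characters (\cite{Broue94}). If the equivalence has an endopermutation source, Puig's theory (\cite{Puig}) identifies the local structures of the two blocks. The conjecture then becomes a consequence of Alperin's weight conjecture (\cite{Alperin}).

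Bouc and Y\i lmaz introduced a much weaker relation, {\em stable functorial equivalence} over a commutative ring $\SR$ (\cite{BY22}, \cite{BY24}). It is given by $\SR$-linear combinations of bimodules, and its definition involves no identification of fusion systems. Over an algebraically closed field $\F$ of characteristic $0$, they showed that it can be upgraded to a functorial equivalence exactly when the numbers of simple modules agree. Boltje, Bouc and Y\i lmaz then proved that the alternating sum of Kn\"orr and Robinson vanishes in the stable functor category over $\F$ (\cite{BBY}); see \cite{HY} for a version with Galois automorphisms. They deduced a functorial reformulation of Alperin's conjecture and asked for a more structural explanation of it. The numerical conjecture has since been proved in a preprint of OpenAI (\cite{OpenAI}).

The present paper shows that no numerical information is lost in passing to the stable category, whatever the coefficients.

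\begin{theorem}\label{main}
Let $(G,b)$ and $(H,c)$ be group-block pairs of positive defect which are stably functorially equivalent over a nonzero commutative ring $\SR$.
\begin{enumerate}
\item The algebras $kGb$ and $kHc$ have the same number of simple modules. They also have the same number of ordinary irreducible characters.
\item If $\SR$ is semilocal, then $(G,b)$ and $(H,c)$ are functorially equivalent over $\SR$.
\item If $\SR$ is a principal ideal domain, then they become functorially equivalent over $\SR$ after adding the same number of copies of the trivial pair to each.
\end{enumerate}
\end{theorem}

Section~\ref{flags} constructs the stable functors on which the proof rests. Section~\ref{AR} proves Theorem~\ref{main}. It also shows, in Theorem~\ref{equivalent}, that Alperin's conjecture is precisely the Auslander--Reiten conjecture for direct sums of blocks in the functorial category.

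The scope of these results is limited. Their deep ingredient is \cite{OpenAI}. The remaining arguments combine the chain formulation of \cite{KR} with Brou\'e's classification of $p$-permutation modules (\cite{Broue85}). We do not prove the Auslander--Reiten conjecture for arbitrary stable equivalences of Morita type between blocks. We also fall short of the refinement of Alperin's conjecture by character defects, namely Dade's conjecture (\cite{Dade}); see Remark~\ref{limits}.

\begin{notation}
We write $i_g$ for conjugation by $g$, and $p_1,p_2$ for the projections of a direct product. For a central idempotent $b$ of $kG$, we denote by $l(G,b)$ the number of simple $kGb$-modules, and by $z(G,b)$ the number of those which are projective. Modules are counted up to isomorphism. If $b$ is a block, then $z(G,b)$ is $1$ if $b$ has defect zero, and $0$ otherwise.
\end{notation}

\section{Review of stable functorial equivalence and of Alperin's conjecture}

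\begin{nothing}\label{category}
A $p$-permutation $(kH,kG)$-bimodule is {\em diagonal} if it is projective on each side. Equivalently, the vertices of its indecomposable summands meet $H\times1$ and $1\times G$ trivially. Let $T^\Delta(H,G)$ be the free abelian group on the indecomposable ones.

The category $\SR\BL$ of \cite{BBY} has as objects the pairs $(G,b)$, where $b$ is any central idempotent of $kG$. Its morphisms are
$$\Hom\big((G,b),(H,c)\big)=kHc\circ\big(\SR\otimes_\Z T^\Delta(H,G)\big)\circ kGb,$$
and composition is given by the tensor product. We enlarge $\SR\BL$ by formal finite direct sums, and extend $l$ and $z$ additively.

Let $\un$ be the trivial pair. Its endomorphism ring is $\SR$. The module $\Hom(\un,(G,b))$ is free on the indecomposable projective $kGb$-modules. Hence, for every object $X$,
\begin{equation}\label{homrank}
\Hom(\un,X)\ \text{is a free $\SR$-module of rank}\ l(X).
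\end{equation}

The category $\overline{\SR\BL}$ is the quotient of $\SR\BL$ by the morphisms which factor through a direct sum of copies of $\un$. Two objects are {\em functorially equivalent} over $\SR$ if they are isomorphic in $\SR\BL$. They are {\em stably functorially equivalent} over $\SR$ if they are isomorphic in $\overline{\SR\BL}$. An $\SR$-linear functor on $\SR\BL$ is {\em stable} if it vanishes at $\un$, and it then factors through $\overline{\SR\BL}$.
\end{nothing}

\begin{nothing}\label{broue}
We use the following facts from \cite{Broue85}. Let $\Gamma$ be a finite group and $Q$ a $p$-subgroup of $\Gamma$. The Brauer construction $Y\mapsto Y(Q)$ induces a bijection from the indecomposable $p$-permutation $k\Gamma$-modules with vertex $Q$ to the indecomposable projective $k[N_\Gamma(Q)/Q]$-modules. An element $a\in(k\Gamma)^Q$ acts on $Y(Q)$ as $\Br_Q(a)$.
\end{nothing}

\begin{nothing}
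Let $\mathcal S_p(G)$ be the set of chains $\sigma=(1=P_0<P_1<\cdots<P_n)$ of $p$-subgroups of $G$. Let $\mathcal E_p(G)$ be the subset of those chains whose terms are elementary abelian. Put $|\sigma|=n$, let $G_\sigma$ be the stabilizer of $\sigma$, and put $b_\sigma=\Br_{P_n}(b)$.

The idempotent $b_\sigma$ is central in $kG_\sigma$ and depends only on $b$ and $G_\sigma$ (\cite[Lemma~3.1]{KR}). By \cite[Proposition~3.3]{KR}, the sum $\sum(-1)^{|\sigma|}l(G_\sigma,b_\sigma)$ has the same value over the $G$-orbits of $\mathcal S_p(G)$ and over those of $\mathcal E_p(G)$.

By \cite[Theorem~3.8]{KR}, the blockwise weight conjecture for all finite groups is equivalent to the following statement. It is therefore a theorem, by \cite[Theorem~1.1]{OpenAI}. The statement for central idempotents follows from that for blocks by additivity.
\end{nothing}

\begin{theorem}\label{AWC}
{\rm (\cite{OpenAI}, \cite{KR})} For every finite group $G$ and every central idempotent $b$ of $kG$,
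$$\sum_{\sigma\in[G\backslash\mathcal E_p(G)]}(-1)^{|\sigma|}\,l(G_\sigma,b_\sigma)=z(G,b).$$
\end{theorem}

\section{Stable functors attached to flags}\label{flags}

Let $V$ be a nontrivial elementary abelian $p$-group, let $K\le\Aut(V)$, and set $E=V\rtimes K$. For a pair $(G,b)$, consider the indecomposable diagonal $p$-permutation $(kG,kE)$-bimodules $Y$ with $bY=Y$. Let $Q\le G\times E$ be a vertex of such a $Y$.
\begin{itemize}
\item Let $T_{\le}(G,b)$ be the subgroup of $T^\Delta(G,E)$ spanned by the $Y$ with $p_2(Q)\le V$.
\item Let $T_{<}(G,b)$ be the subgroup spanned by the $Y$ for which $p_2(Q)$ is a proper subgroup of $V$.
\end{itemize}
Since $V$ is normal in $E$, these conditions do not depend on the choice of $Q$. Set
$$\Psi_{V,K}(G,b)=T_{\le}(G,b)/T_{<}(G,b).$$

\begin{lemma}\label{functor}
The tensor product of bimodules makes $\Psi_{V,K}$ a stable functor on $\Z\BL$. Its values are free abelian groups of finite rank.
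\end{lemma}

\begin{proof}
Let $Y$ be indecomposable with vertex $Q$, and let $U\le E$. Then $p_2(Q)$ lies in an $E$-conjugate of $U$ if and only if $Y$ is projective relative to $G\times U$. This in turn holds if and only if $Y$ is a direct summand of $Y\otimes_{kU}kE$.

Suppose it does, and let $M$ be a diagonal $p$-permutation $(kH,kG)$-bimodule. Then $M\otimes_{kG}Y$ is a direct summand of $(M\otimes_{kG}Y)\otimes_{kU}kE$. So each of its indecomposable summands is projective relative to $H\times U$. Taking for $U$ first $V$, and then the proper subgroups of $V$, shows that $T_\le$ and $T_<$ are functors.

The quotient is free on the bimodules $Y$ with $p_2(Q)=V$, and there are finitely many of these. If $G$ is trivial, then every diagonal bimodule is projective, so $Q=1$. As $V\ne1$, we get $\Psi_{V,K}(\un)=0$.
\end{proof}

Let $\Inj(V,G)$ be the set of injective homomorphisms $V\to G$. The group $G$ acts on it by conjugation and $K$ acts by precomposition. For $\pi\in\Inj(V,G)$, put
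$$N_G^K(\pi)=\{g\in N_G(\pi(V))\mid \pi^{-1}i_g\pi\in K\}.$$
This group contains $C_G(\pi(V))$, and $\Br_{\pi(V)}(b)$ is a central idempotent of its group algebra.

\begin{proposition}\label{rank}
For every pair $(G,b)$,
$$\rk\,\Psi_{V,K}(G,b)=\sum_{\pi\in[G\backslash\Inj(V,G)/K]}l\big(N_G^K(\pi),\Br_{\pi(V)}(b)\big).$$
\end{proposition}

\begin{proof}
Consider the subgroups $Q$ of $G\times E$ which meet both factors trivially and satisfy $p_2(Q)=V$. They are exactly the groups
$$\Delta_\pi=\{(\pi(v),v)\mid v\in V\},\qquad \pi\in\Inj(V,G).$$
Conjugation by $(g,x)\in G\times E$ sends $\Delta_\pi$ to $\Delta_{i_g\pi i_x^{-1}}$. The automorphisms of $V$ induced by $E$ form the group $K$. So the conjugacy classes of these subgroups correspond to the elements of $G\backslash\Inj(V,G)/K$.

Fix $\pi$, and put $e=\Br_{\pi(V)}(b)$. The normalizer of $\Delta_\pi$ is
$$N=\{(g,x)\in G\times E\mid i_g\pi=\pi i_x\ \text{on}\ V\}.$$
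Regard $e$ as an element of $k[C_G(\pi(V))\times1]$. It is then a central idempotent of $kN$.

Let $Y$ be an indecomposable $p$-permutation bimodule with vertex $\Delta_\pi$. Then $bY$ is either $Y$ or $0$, and $Y(\Delta_\pi)\neq0$. By \ref{broue}, we have $bY=Y$ if and only if $e$ acts as the identity on $Y(\Delta_\pi)$. Again by \ref{broue}, the number of such $Y$ is the number of simple $k[N/\Delta_\pi]$-modules on which $e$ acts as the identity. Since $\Delta_\pi$ is a normal $p$-subgroup of $N$, this number is $l(N,e)$.

The projection $p_1$ maps $N$ onto $N_G^K(\pi)$. Its kernel is $1\times C_E(V)$, which equals $1\times V$ because $K$ acts faithfully on $V$. This kernel is a normal $p$-subgroup, so it acts trivially on every simple $kN$-module. Therefore $l(N,e)=l(N_G^K(\pi),e)$. Summing over $\pi$ gives the formula.
\end{proof}

Let $I=\{r_1<\cdots<r_n\}$ be a nonempty finite set of positive integers. Choose a flag $V_1<\cdots<V_n=V$ of elementary abelian $p$-groups with $|V_j|=p^{r_j}$. Let $K$ be its stabilizer in $\Aut(V)$, and write $\Psi_I=\Psi_{V,K}$. A chain $(1<P_1<\cdots<P_n)\in\mathcal E_p(G)$ has {\em type} $I$ if $|P_j|=p^{r_j}$ for all $j$.

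\begin{corollary}\label{type}
The rank of $\Psi_I(G,b)$ is the sum of the numbers $l(G_\sigma,b_\sigma)$, where $\sigma$ runs over representatives of the $G$-orbits of chains of type $I$.
\end{corollary}

\begin{proof}
Send $\pi\in\Inj(V,G)$ to the chain $\sigma=(1<\pi(V_1)<\cdots<\pi(V_n))$. Every chain of type $I$ arises in this way, because $\Aut(V)$ is transitive on the flags with given orders. Two injections give the same chain if and only if they differ by an element of $K$. Moreover $N_G^K(\pi)=G_\sigma$ and $\Br_{\pi(V)}(b)=b_\sigma$. Now apply Proposition~\ref{rank}.
\end{proof}

\section{The Auslander--Reiten conjecture and stable functorial equivalence}\label{AR}

\begin{theorem}\label{euler}
For every object $X$ of $\Z\BL$,
\begin{equation}\label{formula}
l(X)-z(X)=\sum_{I\neq\emptyset}(-1)^{|I|-1}\,\rk\,\Psi_I(X),
\end{equation}
and only finitely many terms are nonzero. Consequently, if $X$ and $Y$ are stably functorially equivalent over a nonzero commutative ring $\SR$, then
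$$l(X)-z(X)=l(Y)-z(Y).$$
\end{theorem}

\begin{proof}
By additivity we may assume that $X=(G,b)$. In Theorem~\ref{AWC}, the chain of length $0$ contributes $l(G,b)$. Group the other chains by type and apply Corollary~\ref{type}. This gives \eqref{formula}. The term of index $I$ vanishes when $\max I$ exceeds the $p$-rank of $G$.

By Lemma~\ref{functor}, the functor $\SR\otimes_\Z\Psi_I$ is defined on $\overline{\SR\BL}$. Its value at $X$ is a free $\SR$-module of rank $\rk\,\Psi_I(X)$. The rank of a free module over a nonzero commutative ring is well defined. So every term on the right of \eqref{formula} takes the same value at $X$ and at $Y$.
\end{proof}

To pass from stable isomorphisms to isomorphisms we use a standard lemma, which goes back to Heller (\cite{Heller}). We work in the idempotent completion of $\SR\BL$. Call an object {\em trivial} if it is a direct summand of some $\un^n$. The functor $\Hom(\un,-)$ is an equivalence from the trivial objects to the finitely generated projective $\SR$-modules.

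\begin{lemma}\label{heller}
If $X$ and $Y$ are isomorphic in $\overline{\SR\BL}$, then $X\oplus Q\cong Y\oplus\un^n$ for some $n\ge0$ and some trivial object $Q$.
\end{lemma}

\begin{proof}
Let $f\colon X\to Y$ and $g\colon Y\to X$ induce mutually inverse stable isomorphisms. Then $gf+\beta\alpha=\mathrm{id}_X$ for some $\alpha\colon X\to\un^n$ and $\beta\colon\un^n\to X$. So $(f,\alpha)\colon X\to Y\oplus\un^n$ is a split monomorphism. Let $Q$ be a complement of its image.

The map $(f,\alpha)$ is a stable isomorphism, so $Q$ is zero in the stable category. This means that $\mathrm{id}_Q$ factors through some $\un^m$. Hence $Q$ is trivial.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{main}}\
Put $X=(G,b)$ and $Y=(H,c)$. Both blocks have positive defect, so $z(X)=z(Y)=0$. Theorem~\ref{euler} gives $l(X)=l(Y)$.

Take $Q$ and $n$ as in Lemma~\ref{heller}, and apply $\Hom(\un,-)$ to the isomorphism $X\oplus Q\cong Y\oplus\un^n$. By \eqref{homrank} and the equality $l(X)=l(Y)$, the projective module $\Hom(\un,Q)$ has constant rank $n$. If $\SR$ is semilocal or a principal ideal domain, this module is free, and so
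\begin{equation}\label{stabilized}
X\oplus\un^n\cong Y\oplus\un^n .
\end{equation}
This proves Assertion~3.

Suppose that $\SR$ is semilocal. Then $\mathrm{End}(\un)=\SR$ has stable range one. By Evans's theorem (\cite[Theorem~2]{Evans}), an object whose endomorphism ring has stable range one cancels from direct sums. Applying this $n$ times to \eqref{stabilized} gives $X\cong Y$. This proves Assertion~2.

It remains to compare the numbers of ordinary characters. After replacing $\SR$ by one of its residue fields, Assertion~2 gives $X\cong Y$. Choose a sufficiently large $p$-modular system with residue field $k$. Every $p$-permutation bimodule lifts uniquely to it, and the lifting is compatible with tensor products. So the group of generalized ordinary characters of a pair is a functor on $\Z\BL$. Its value is free on the irreducible characters of the pair. Extending scalars to $\SR$ and comparing ranks at $X$ and $Y$ completes the proof of Assertion~1.\hfill$\square$\bigskip

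\begin{corollary}\label{complexes}
Let $(G,b)$ and $(H,c)$ be group-block pairs of positive defect. Let $C$ and $C'$ be bounded complexes of diagonal $p$-permutation $(kGb,kHc)$-bimodules and $(kHc,kGb)$-bimodules, respectively. Suppose that
$$C\otimes_{kH}C'\simeq kGb\oplus P\qquad\text{and}\qquad C'\otimes_{kG}C\simeq kHc\oplus P'$$
up to homotopy, where $P$ and $P'$ are bounded complexes of finitely generated projective bimodules. Then the two blocks are functorially equivalent over every semilocal ring. In particular they have the same numbers of ordinary and of modular irreducible characters.
\end{corollary}

\begin{proof}
Let $\gamma$ and $\gamma'$ be the alternating sums of the terms of $C$ and $C'$. Homotopy equivalent bounded complexes have the same alternating sum. So $\gamma\gamma'-[kGb]$ and $\gamma'\gamma-[kHc]$ are virtual projective bimodules.

An indecomposable projective bimodule is the tensor product over $k$ of a projective left module and a projective right module. It therefore factors through $\un$. Hence $\gamma$ is an isomorphism in $\overline{\Z\BL}$, and so in $\overline{\SR\BL}$ for every $\SR$. Now apply Theorem~\ref{main}.
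\end{proof}

Theorem~\ref{AWC} was the only deep input above, and the next result shows that it cannot be avoided. The proof of the equivalence does not use \cite{OpenAI}.

\begin{theorem}\label{equivalent}
Let $\F$ be an algebraically closed field of characteristic $0$. The following assertions are equivalent:
\begin{enumerate}
\item Alperin's blockwise weight conjecture holds for all group-block pairs over $k$.
\item Any two finite direct sums of group-block pairs which are stably functorially equivalent over $\F$ have the same number of non-projective simple modules.
\end{enumerate}
\end{theorem}

\begin{proof}
The proof of Theorem~\ref{euler} shows that Assertion~1 implies Assertion~2.

Conversely, let $(G,b)$ be a group-block pair. Let $X$ be the direct sum of the pairs $(G_\sigma,b_\sigma)$ over the $\sigma\in[G\backslash\mathcal S_p(G)]$ of even length. Let $Y$ be the corresponding sum over the chains of odd length.

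The stable vanishing theorem of \cite[Section~3]{BBY} states that the functors attached to $X$ and $Y$ have the same class in the Grothendieck group of stable diagonal $p$-permutation functors over $\F$. That category is semisimple (\cite{BY24}). So the two functors are isomorphic, that is, $X$ and $Y$ are stably functorially equivalent. Assertion~2 now gives
$$\sum_{\sigma\in[G\backslash\mathcal S_p(G)]}(-1)^{|\sigma|}\big(l(G_\sigma,b_\sigma)-z(G_\sigma,b_\sigma)\big)=0.$$
If $|\sigma|>0$, then $P_1$ is a nontrivial normal $p$-subgroup of $G_\sigma$, and so $z(G_\sigma,b_\sigma)=0$. What remains is the Kn\"orr--Robinson identity for $(G,b)$. Assertion~1 follows from \cite[Theorem~3.8]{KR}.
\end{proof}

\begin{remark}\label{limits}
Two natural strengthenings are not obtained here.

(a) The functors $\Psi_I$ are defined on diagonal $p$-permutation bimodules. An arbitrary stable equivalence of Morita type need not preserve $p$-permutation modules, so Theorem~\ref{euler} does not apply to it.

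(b) Let $k_d(X)$ be the number of irreducible characters of $X$ of defect $d$. Suppose that $k_d$ were invariant under functorial equivalence of direct sums of blocks over $\F$. For a block of positive defect, the objects $X$ and $Y$ in the last proof are functorially equivalent over $\F$, by \cite{BBY} and Theorem~\ref{AWC}. So Dade's ordinary conjecture would follow. We have not been able to prove this invariance.
\end{remark}

\end{document}
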